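\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ja}{\mathcal{J}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Multiplicative chaos measure for multiplicative functions\\ without a mean value}
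\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler product of a Steinhaus random multiplicative function twisted by a deterministic multiplicative function $f$. For every $f$ with $|f|\le1$, and for a larger class defined by upper bounds alone, we show that its squared modulus converges, after a deterministic normalisation, to a non-atomic chaos measure of full support. No mean value is assumed for $|f(p)|^2$. The normalisation is the probability that an explicit Gaussian walk stays non-negative. For every $r\ge1$ we also give a necessary and sufficient condition on $f$ for convergence in $L^r$. When $r=1$ it is an integral test of Kolmogorov's type.

As an application, we find the limiting distribution of the partial sums for every $|f|\le1$ such that $|f(p)|^2$ has positive lower density, and determine which of their moments converge.
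\end{abstract}

\section{Introduction}
Throughout, $\alpha$ is a Steinhaus random multiplicative function: it is completely multiplicative, and its values at the primes are independent and uniform on the unit circle. To a deterministic multiplicative function $f$ we attach
\[
A_y(s):=\prod_{p\le y}\sum_{j\ge0}\frac{\alpha(p)^jf(p^j)}{p^{js}},\qquad
m_{y,t}(ds):=\frac{|A_y(\sigma_t+is)|^2}{\EE|A_y(\sigma_t+is)|^2}\,ds,\qquad \sigma_t:=\frac12+\frac1{2\log t}.
\]
Here $y,t\in[16,\infty]$ are not both infinite.

The convergence of $m_{y,t}$ has been studied when $|f(p)|^2$ has a mean value $\theta$ in the following strong sense:
\begin{equation}\label{eq:Ptheta}
\sum_{p\le x}|f(p)|^2=\frac{\theta x}{\log x}+\Delta(x),\qquad \Delta(x)=o\Big(\frac{x}{\log x}\Big),\qquad\int_2^\infty\frac{|\Delta(x)|}{x^2}\,dx<\infty.
\end{equation}
Under \eqref{eq:Ptheta} and some summability conditions, Gorodetsky and Wong constructed the limit for $\theta<1/2$ in \cite{GW1} and for $\theta<1$ in \cite{GW2}, with convergence in $L^r$ for $r\in[1,1/\theta)\cap[1,2]$. In \cite{GW3}, building on Saksman and Webb \cite{SW}, they treated $f\equiv1$, where an extra factor $\sqrt{\log\log y}$ is needed. Hu, Kim and Kriechbaum \cite{HKK} covered all $\theta\in(0,1]$, all relative speeds of $y$ and $t$, and all $1\le r<1/\theta$. They also proved that the limit is equivalent to a Gaussian chaos, a question we do not consider.

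In this paper we remove \eqref{eq:Ptheta}. Let $\mathbf C$ be the class of multiplicative $f$ such that
\begin{equation}\label{eq:class}
\sum_{p\le x}|f(p)|^2\ll\frac{x}{\log x}\qquad\text{and}\qquad\sum_pb_p^2<\infty,\quad\text{where}\quad b_p:=\sum_{j\ge2}\frac{|f(p^j)|}{p^{j/2}}.
\end{equation}
Put $y_0:=1$, $y_k:=\exp(e^k)$ for $k\ge1$, and
\[
L(y):=\sum_{p\le y}\frac{|f(p)|^2}{p},\qquad L_k:=L(y_k),\qquad\psi_k:=k-L_k.
\]
With $B$ a standard Brownian motion, define
\[
Z_k:=\psi_k+B(2L_k),\qquad\kappa_n:=\PP(Z_k\ge0\text{ for }1\le k\le n),\qquad\kappa(y):=\kappa_{\lfloor\log\log y\rfloor}.
\]
The numbers $\kappa_n$ are positive and decrease to a limit $\kappa_\infty\ge0$.

\begin{thm}\label{thm:main}
Let $f\in\mathbf C$ satisfy
\begin{equation}\label{eq:upper}
L(y)\le\log\log y+O(1).
\end{equation}
There is a random Radon measure $m_*$ on $\RR$, almost surely non-atomic and of full support, such that for every compact interval $I$, every $h\in C(I)$ and every $q\in(0,1)$,
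\[
\frac{m_{y,t}(h)}{\kappa(\min(y,t))}\xrightarrow[\min(y,t)\to\infty]{L^q}m_*(h).
\]
\end{thm}

The second theorem identifies the $L^1$-regime, and each $L^r$-regime, exactly. Let $D_k:=\max(0,\inf_{j\ge k}\psi_j)$ and
\[
\Sf_1:=\sum_{k\ge1}\frac{\sqrt k+D_k}{k^{3/2}}\exp\Big(-\frac{D_k^2}{4k}\Big),\qquad
\Sf_r:=\sum_{k\ge0}e^{(r-1)(rL_k-k)}\quad(r>1).
\]

\begin{thm}\label{thm:Lr}
Let $f\in\mathbf C$ and $r\ge1$. Then $m_{y,t}(h)$ converges in $L^r$ as $\min(y,t)\to\infty$, for all $I$ and $h\in C(I)$, if and only if $\Sf_r<\infty$. Moreover:
\begin{itemize}
\item[(i)] If $\Sf_1<\infty$, then \eqref{eq:upper} holds, $\kappa_\infty>0$, and the limit is $m_\infty:=\kappa_\infty m_*$. If $\Sf_1=\infty$, then $\kappa_\infty=0$ and $m_{y,t}(h)\to0$ in probability.
\item[(ii)] For $r>1$ we have $\EE[m_{y_n,\infty}(I)^r]\asymp\sum_{k=0}^ne^{(r-1)(rL_k-k)}$ uniformly in $n$.
\end{itemize}
\end{thm}

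Here are some examples.
\begin{itemize}
\item Theorem \ref{thm:main} applies to every multiplicative $f$ with $|f|\le1$, such as the indicator of the integers composed of an arbitrary set of primes.
\item The twists treated in \cite{GW1,GW2,GW3,HKK} lie in $\mathbf C$ and have $L_k=\theta k+O(1)$. For them $\Sf_r<\infty$ exactly when $r<1/\theta$, and $\kappa_n\asymp n^{-1/2}$ when $\theta=1$.
\item Let $f\in\mathbf C$ satisfy $\sum_{p\le y}(1-|f(p)|^2)/p\sim c\sqrt{\log_2y\,\log_4y}$, where $\log_j$ is the $j$-fold logarithm. Then $\Sf_1<\infty$ if $c>2$, and $\Sf_1=\infty$ if $c<2$. Thus the $L^1$-regime contains twists for which $|f(p)|^2$ has mean value $1$.
\item If $L_k=k/r-c\log k+O(1)$ with $r>1$, then convergence holds in $L^r$ itself exactly when $cr(r-1)>1$.
\end{itemize}

\subsection{Application to random sums}
Let $M(x):=\sum_{m\le x}|f(m)|^2$ and $S_x:=M(x)^{-1/2}\sum_{m\le x}\alpha(m)f(m)$. Convergence in law is called \emph{stable} if it holds jointly with every bounded measurable function of $\alpha$.

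\begin{thm}\label{thm:sum}
Let $f$ be multiplicative and satisfy \eqref{eq:upper}. Assume that
\begin{itemize}
\item[(a)] $\sum_{p\le x}|f(p)|^2\gg x/\log x$ for large $x$;
\item[(b)] for some $c>0$ we have $|f(p^j)|^2\ll2^{j(1-c)}$ for all $p$ and all $j\ge1$.
\end{itemize}
Then $V_*:=\frac1{2\pi}\int_\RR|\frac12+is|^{-2}m_*(ds)$ lies in $(0,\infty)$ almost surely, and
\[
\frac{S_x}{\sqrt{\kappa(x)}}\xrightarrow[x\to\infty]{d}\sqrt{V_*}\,G
\]
stably, where $G\sim\Na_\CC(0,1)$ is independent of $\alpha$.
\end{thm}

\begin{cor}\label{cor:mom}
In the setting of Theorem \ref{thm:sum},
\[
\EE|S_x|^{2q}\sim\Gamma(1+q)\,\EE[V_*^q]\,\kappa(x)^q
\]
for $0<q<1$, and for every $q\ge1$ with $\Sf_q<\infty$. If $q>1$ and $\Sf_q=\infty$, then $\EE|S_x|^{2q}\to\infty$.
\end{cor}

In particular, the better than square-root cancellation $\EE|S_x|\to0$, proved for $f\equiv1$ by Harper \cite{Har}, occurs for these twists exactly when $\Sf_1=\infty$. Xu \cite{Xu} found the corresponding threshold for sums over rough numbers. Under \eqref{eq:Ptheta} with $\theta<1$, the limit law and the moments with $q\le1$ are in \cite{GW2}, where some unbounded $f(p)$ are also allowed. Corollary \ref{cor:mom} supplies the remaining range $1<q<1/\theta$ of \cite[Conjecture 1.5]{GW1}. For $f\equiv1$ and for the M\"obius function the limit law is due to \cite{GW3}.

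\subsection{Main ideas}
\paragraph{Construction of the measure.}
Without \eqref{eq:Ptheta}, the field $\log|A_y|$ need not be logarithmically correlated, so neither two-point asymptotics nor the theory of Gaussian chaos is available. We replace both by the Poincar\'e inequality. The derivative of a functional in the direction of $\alpha(p)$ is a Fourier transform evaluated at $\log p$, and the first bound in \eqref{eq:class} lets us sum the squares of these derivatives by Plancherel's theorem. What remains is a one-point problem about a random walk above an irregular barrier. We solve it by monotonicity, without computing any asymptotics.

The reduction to an exponential model follows \cite{SW,GW2}. Barriers are used as in \cite{Ber,Har}. The overall scheme is that of the Seneta--Heyde norming for branching random walks \cite{AS,BM}. A weak and a strong barrier, and a normalisation by a random walk probability, also appear in the work of Harper, Soundararajan and Xu on short intervals \cite{HSX}. Moving a barrier by the Cameron--Martin theorem is a known device in persistence problems; see \cite{AD}.

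\paragraph{The limit theorem.}
In place of the martingale central limit theorem we use a version of Stein's method, which Chatterjee and Soundararajan \cite{CS} brought to this subject in a different form. The identity $\log m=\sum_{p^j\|m}\log p^j$ yields an approximate Gaussian integration by parts formula for $S_x$. The variance in this formula is a quadratic form in the Euler product. As in \cite{Har,GW3,HSX} we condition on the small primes. We then show that the form concentrates, and compute its conditional mean by a Lipschitz estimate in the style of Hal\'asz; compare \cite{GS}.

\paragraph{Notation.}
Implied constants may depend on $f$, on the interval $I$, which always has positive length, and on fixed exponents. We write $X=O_P(a)$ if $X/a$ is tight, and $X=o_P(a)$ if $X/a\to0$ in probability. The Fourier transform is $\hat\phi(\xi)=\int\phi(s)e^{-is\xi}ds$.

\section{Part I: Construction of the measure}
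In this part $f\in\mathbf C$. Sections \ref{sec:elem}--\ref{sec:tilt} contain preliminary estimates. Theorem \ref{thm:main} is proved in Sections \ref{sec:nu} and \ref{sec:euler}, and Theorem \ref{thm:Lr} in Sections \ref{sec:L1} and \ref{sec:Lr}. For $t<\infty$ we have $m_{y,t}(h)\to m_{\infty,t}(h)$ in $L^1$ as $y\to\infty$, because $\sum_m|f(m)|^2m^{-2\sigma_t}<\infty$. By Fatou's lemma we may therefore assume that $y<\infty$.

\subsection{Elementary estimates}\label{sec:elem}
Let $a_p:=f(p)/\sqrt p$, let $\Pa_k$ be the set of primes in $(y_{k-1},y_k]$, and let $\Fa_k:=\sigma(\alpha(p):p\le y_k)$. By \eqref{eq:class},
\begin{equation}\label{eq:window}
\sum_{p>y_{k-1},\ \xi\le\log p\le\xi+1}|a_p|^2\ll e^{-k}\qquad(\xi\in\RR,\ k\ge1).
\end{equation}
Hence $|a_p|^2\ll e^{-k}$ on $\Pa_k$, $L_k-L_{k-1}\ll1$, and $\sum_p|a_p|^3<\infty$. If a measure $\mu$ gives mass at most $\eps$ to each unit interval, then
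\begin{equation}\label{eq:sieve}
\int|\hat\phi|^2\,d\mu\ll\eps\|\phi\|_2^2\qquad(\phi\in L^2(I)).
\end{equation}
This follows from $\sup_{[j,j+1]}|\hat\phi|^2\ll\int_j^{j+1}(|\hat\phi|^2+|\hat\phi'|^2)$ and Plancherel's theorem. Define
\[
\Ga_k(s):=2\Re\sum_{p\in\Pa_k}a_p\alpha(p)p^{-is},\qquad Y_k:=\frac{e^{\Ga_k}}{\EE e^{\Ga_k}},\qquad W_n:=Y_1\cdots Y_n,
\]
and put $\nu_n(ds):=W_n(s)\,ds$ and $R_n(s):=n-\log W_n(s)$. All these fields are stationary in $s$.

\begin{lem}\label{lem:poincare}
Let $\Xi\colon I\times\RR\to\RR$ be measurable and $C^1$ in its second variable, with $\Xi$ and $\partial_2\Xi$ bounded on bounded sets. Let $F=\int_I\Xi(s,\Ga_k(s))\,ds$. For $r\ge2$,
\[
\EE|F-\EE F|^r\ll\EE\Big(e^{-k}\int_I|\partial_2\Xi(s,\Ga_k(s))|^2ds\Big)^{r/2}.
\]
\end{lem}
\begin{proof}
For $C^1$ functions of a standard Gaussian vector one has $\EE|F-\EE F|^r\ll_r\EE|\nabla F|^r$, uniformly in the dimension \cite[Theorem 2.2]{Pis}. A uniform angle is a smooth Lipschitz function of a Gaussian variable, so the same holds for functions of the angles $\vartheta_p=\arg\alpha(p)$. Now $|\partial F/\partial\vartheta_p|\le2|a_p||\hat\phi(\log p)|$ with $\phi(s)=\one_I(s)\partial_2\Xi(s,\Ga_k(s))$. Apply \eqref{eq:window} and \eqref{eq:sieve}.
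\end{proof}

For $K\ge1$, let $\Omega_K$ be the event that $R_k(s)\ge-K-2\log k$ for all $k\ge1$ and all $s\in I$.

\begin{lem}\label{lem:basic}
For fixed $r\ge1$, uniformly in $k$ and $s$,
\[
\EE W_k(0)^r\asymp e^{r(r-1)L_k},\qquad\EE\big[W_k(0)^r|(\log W_k)'(s)|\big]\ll e^k\,\EE W_k(0)^r.
\]
Moreover $\PP(\Omega_K^c)\ll e^{-K}$.
\end{lem}
\begin{proof}
The first estimate follows from $\EE e^{2\Re(a\alpha(p))}=e^{|a|^2+O(|a|^4)}$. After tilting by $W_k(0)^r$, the $\alpha(p)$ are independent with means $O(|a_p|)$. So $(\log W_k)'(s)$ has mean $\ll\sum_{p\le y_k}|a_p|^2\log p\ll e^k$ and variance $\ll e^{2k}$, which gives the second estimate. Taking $r=1$ we get $\EE\sup_IW_k\le1+|I|\,\EE|W_k'(0)|\ll e^k$. By Markov's inequality, $\PP(\Omega_K^c)\ll\sum_ke^{-K}k^{-2}$.
\end{proof}

\subsection{Random walks above a barrier}\label{sec:walk}
In this subsection we assume \eqref{eq:upper}, so that $\psi_k\ge-C_0$ for some $C_0\ge0$. Put $\tau_j:=2L_j$. For a barrier $\beta=(\beta_j)_{1\le j\le n}$ write
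\[
P(\beta):=\PP(B(\tau_j)\ge\beta_j\text{ for }1\le j\le n).
\]
For a function $\varphi$, the barrier $\beta+\varphi$ has entries $\beta_j+\varphi(\tau_j)$. The finite-dimensional densities of $B$ are log-supermodular, and remain so after conditioning $B$ to lie above $\beta$. By the FKG inequality \cite{Pre}, increasing functions of the path are therefore positively correlated, with or without this conditioning.

\begin{lem}\label{lem:CM}
Let $\beta\in[-\infty,-1]^n$, $u\ge0$ and $T\ge1$, and put $\varphi_T(\tau):=\min(\tau T^{-3/4},\tau^{1/4})$. Then
\[
P(\beta+\varphi_T)\ge e^{-4T^{-1/4}}P(\beta),\qquad P(\beta-u)\le(1+u)P(\beta).
\]
\end{lem}
\begin{proof}
Suppose $\beta\le-v$ with $v\ge1$, and condition $B$ to lie above $\beta$. By FKG, the mean of $B(\tau)$ can only increase if we condition further on $B>-v$ throughout a long interval $[0,T']$. As $T'\to\infty$, the process $v+B$ then becomes a three-dimensional Bessel process started from $v$. So the conditional mean of $B(\tau)$ is at most $\min(\tau/v,\sqrt{3\tau})$. For the concave functions $\varphi$ used below we have $\int\varphi'dB=\int B\,d(-\varphi')$. The Cameron--Martin theorem and Jensen's inequality give
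\[
\log\frac{P(\beta+\varphi)}{P(\beta)}\ge-\int_0^\infty\min\big(\tau/v,\sqrt{3\tau}\big)\,d(-\varphi')(\tau)-\frac12\int_0^\infty\varphi'(\tau)^2d\tau.
\]
For $\varphi=\varphi_T$ the right side is at least $-\frac{3\sqrt3}2T^{-1/4}-\frac9{16}T^{-1/2}$, which proves the first claim. For $\varphi=\eps\min(\tau/\tau_*,1)$, where $\tau_*$ is the least positive $\tau_j$, it is at least $-\eps/v-\eps^2/(2\tau_*)$. Constraints with $\tau_j=0$ are vacuous. Raising $\beta-u$ to $\beta$ in steps of size $\eps\to0$, we lose at most $\int_1^{1+u}dv/v$ in the logarithm.
\end{proof}

Let $\Ba_n(u):=\{Z_j\ge-u-2\log j\text{ for }1\le j\le n\}$. For $x\ge0$ let
\[
H_{k,n}(x):=\PP(x+Z_j-Z_k\ge0\text{ for }k<j\le n)>0.
\]

\begin{lem}\label{lem:gauss}
The following hold.
\begin{itemize}
\item[(i)] $\kappa_n\gg n^{-1/2}$, and for $0\le k\le n$ and $x\in\RR$,
\[
\PP(x+Z_j-Z_k\ge-2\log j\text{ for }k<j\le n)\ll(1+k+|x|)\kappa_n.
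\]
\item[(ii)] For fixed $u$, $\sup_n\kappa_n^{-1}\PP(\Ba_n(u),\ Z_j<2j^{1/5}\text{ for some }j\in[l,n])\to0$ as $l\to\infty$.
\item[(iii)] For fixed $k$ and $x\ge0$, the ratio $H_{k,n}(x)/\kappa_n$ converges as $n\to\infty$.
\item[(iv)] $\kappa_N\sim\kappa_n$ if $n\to\infty$ and $0\le N-n\ll\log n$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Ja:=\{j\ge1:\tau_j\ge j\}$. For $j\notin\Ja$ we have $\psi_j>j/2$, so
\begin{equation}\label{eq:inactive}
\PP(Z_j<j/4)\le e^{-j/32}.
\end{equation}

(i) Take $\beta_j=-\psi_j-C_0-1$ for $j\in\Ja$, and $\beta_j=-\infty$ otherwise. Then $\beta\le-1$, so $P(\beta)\gg n^{-1/2}$ by the reflection principle. On $\Ja$ we have $\varphi_1(\tau_j)\ge j^{1/4}\ge2\log j-C$. Lemma \ref{lem:CM} gives, for $u\ge0$,
\[
\PP(\Ba_n(u))\le P(\beta-u-C-\varphi_1)\ll(1+u)P(\beta).
\]
If $B$ lies above $\beta+\varphi_1$, then $Z_j\ge0$ for all $j\in\Ja$ with $j_0\le j\le n$, where $j_0$ is a constant. By FKG and \eqref{eq:inactive},
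\[
\kappa_n\ge P(\beta+\varphi_1)\,\kappa_{j_0}\prod_{j\ge1}(1-e^{-j/32})\gg P(\beta).
\]
Hence $\kappa_n\gg n^{-1/2}$ and $\PP(\Ba_n(u))\ll(1+u)\kappa_n$. For large $C$, the event $\min_{j\le k}Z_j\ge-C(k+1)$ has probability at least $1/2$. It is independent of the event in (i), and together they imply $\Ba_n(|x|+C(k+1))$. This proves (i).

(ii) We may assume $u\ge C_0+1$. Condition on $\Ba_n(u)$. By Lemma \ref{lem:CM}, with conditional probability at least $e^{-4T^{-1/4}}$ we have $Z_j\ge\varphi_T(\tau_j)-u-2\log j$ for all $j\le n$. This lower bound exceeds $2j^{1/5}$ when $j\in\Ja$ is large in terms of $T$ and $u$. By FKG, \eqref{eq:inactive} remains true after the conditioning, which deals with $j\notin\Ja$. Let $l\to\infty$ and then $T\to\infty$.

(iii) The ratio $H_{k,n+1}(x)/H_{k,n}(x)$ is the probability that the walk started from $x$ at time $k$ survives at time $n+1$, given that it survives until time $n$. Raising $x$ multiplies the law of the non-deterministic positions by an increasing function of the first of them. By FKG the ratio is non-decreasing in $x$. Consequently $H_{k,n}(x)/H_{k,n}(x_0)$ is monotone in $n$ for any $x,x_0\ge0$. Now
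\begin{equation}\label{eq:markov}
\kappa_n=\EE\big[H_{k,n}(Z_k);\ Z_1,\dots,Z_k\ge0\big].
\end{equation}
By (i) we can choose $x_0$, independent of $n$, such that $Z_k>x_0$ contributes at most $\kappa_n/2$ to \eqref{eq:markov}. Then $\kappa_n/2\le H_{k,n}(x_0)\ll_k\kappa_n$. So the monotone sequence $H_{k,n}(x)/H_{k,n}(x_0)$ is $O_k(1+x)$, and it converges. By \eqref{eq:markov} and dominated convergence, $\kappa_n/H_{k,n}(x_0)$ converges too, and its limit is positive.

(iv) By (ii), we have $Z_n\ge2n^{1/5}$ with probability $1-o(1)$ given survival until time $n$. The increments of $Z$ have bounded means and variances, so the walk then survives $O(\log n)$ further steps with probability $1-o(1)$.
\end{proof}

We now transfer these facts to non-Gaussian walks. Fix a constant $C$. Call a walk $(R_k)$ with $R_0=0$ \emph{admissible} if it can be coupled with $Z$ so that the pairs $(R_k-R_{k-1},Z_k-Z_{k-1})$ are independent and
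\[
\EE(R_k-R_{k-1})^2\le C,\qquad\EE|\eps_k|\le Ck^{-10},\quad\text{where}\quad\eps_k:=(R_k-R_{k-1})-(Z_k-Z_{k-1}).
\]
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $K,U\ge1$ put
\[
\Ea_n^K:=\{R_j\ge-K-2\log j\text{ for }1\le j\le n\},\qquad\Sigma_n:=\sum_{j=1}^nj^4e^{-R_j},\qquad\chi_n:=\chi(\Sigma_n/U).
\]

\begin{lem}\label{lem:walk}
The following hold for admissible walks. The constants in (a) and (d) do not depend on the walk.
\begin{itemize}
\item[(a)] $\|\PP(\Ea_n^K\mid R_1,\dots,R_k)\|_2\ll(K+k)\kappa_n$ for $0\le k\le n$. If $K$ is large, then $\PP(\Ea_n^K)\ge\kappa_n/2$ for all $n$.
\item[(b)] For fixed $K$, we have $\sup_n\kappa_n^{-1}\PP(\Ea_n^K,\Sigma_n>U)\to0$ as $U\to\infty$, and $\PP(\Ea_n^K,R_n<n^{1/5})=o(\kappa_n)$.
\item[(c)] For fixed $k$ and $U$, $\kappa_n^{-1}\EE[\chi_n\mid R_1,\dots,R_k]$ converges in $L^1$ as $n\to\infty$.
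\item[(d)] If two admissible walks have the same law up to time $l$, their values of $\PP(\Ea_n^K)$ differ by at most $\delta_K(l)\kappa_n$, where $\delta_K(l)\to0$ as $l\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Ha_k:=\sigma(R_j,Z_j:j\le k)$, and let $\overline\Ea_n$ be the event that $\max(R_j,Z_j)\ge-K-2\log j$ for $1\le j\le n$. Call $j$ \emph{bad} if $|\eps_j|>j^{-2}$. This has probability $O(j^{-8})$. If no index in $(i,n]$ is bad, then $\overline\Ea_n$ forces
\[
|R_i|+|Z_i|+K+2+Z_j-Z_i\ge-2\log j\qquad(i<j\le n).
\]
By Lemma \ref{lem:gauss}(i), this has probability $\ll(K+i+|R_i|+|Z_i|)\kappa_n$ given $\Ha_i$. Splitting according to the last bad index $i$ and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:bad}
\PP(\overline\Ea_n,\text{ some index in }(k,n]\text{ is bad}\mid\Ha_k)\ll\kappa_n\sum_{i>k}i^{-4}(K+i+|R_k|+|Z_k|).
\end{equation}
Adding the case with no bad index, and using $\|R_k\|_2+\|Z_k\|_2\ll k$, we find
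\begin{equation}\label{eq:envelope}
\|\PP(\overline\Ea_n\mid\Ha_k)\|_2\ll(K+k)\kappa_n.
\end{equation}
This contains the first part of (a).

Let $\eta>0$. Choose $k$ so that the event in \eqref{eq:bad} has probability at most $\eta\kappa_n/3$. By \eqref{eq:envelope} and Cauchy--Schwarz, choose $K'$ so that $\PP(\overline\Ea_n,\sum_{j\le\min(k,n)}|\eps_j|>K'-2)\le\eta\kappa_n/3$. On the rest of $\overline\Ea_n$ we have $|R_j-Z_j|\le K'$ for $j\le n$, so $\Ba_n(K+K')$ holds and Lemma \ref{lem:gauss}(ii) applies. Thus there are $K'$ and $l_0$, independent of $n$ and of the walk, such that outside an event of probability $\eta\kappa_n$,
\begin{equation}\label{eq:good}
\overline\Ea_n\quad\Longrightarrow\quad\max_{j\le n}|R_j-Z_j|\le K'\quad\text{and}\quad\min(R_j,Z_j)\ge j^{1/5}\text{ for }l_0\le j\le n.
\end{equation}
This gives (b). It also gives the second part of (a): take $K=1$ and $\eta=1/2$, and note that $\overline\Ea_n$ contains the event defining $\kappa_n$.

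For $l_0\le l\le n$ let $\zeta_{l,n}$ be the indicator that $Z_j\ge0$ for $l\le j\le n$. By \eqref{eq:good}, $\PP(\Ea_n^K)$ is within $\eta\kappa_n$ of $\EE[\zeta_{l,n};\Ea_l^K]$. Two walks as in (d) can be given the same coupling with $Z$ up to time $l$, so (d) follows.

For (c) take $K=1+\log(2U)$. Both $\chi_n$ and $\chi_l\zeta_{l,n}$ vanish off $\overline\Ea_n$, so \eqref{eq:envelope} and \eqref{eq:good} give
\[
\kappa_n^{-1}\EE|\chi_n-\chi_l\zeta_{l,n}|\ll_U\eta+\sum_{j>l}j^4e^{-j^{1/5}}.
\]
Also $\kappa_n^{-1}\EE[\chi_l\zeta_{l,n}\mid\Ha_l]=\chi_l\one_{Z_l\ge0}H_{l,n}(Z_l)/\kappa_n$ converges in $L^1$, by Lemma \ref{lem:gauss}(i) and (iii). Hence the sequence in (c) is Cauchy.
\end{proof}

\subsection{Change of measure}\label{sec:tilt}
Let $E_p(z):=\sum_{j\ge0}f(p^j)p^{-j/2}z^j$ and $r_p:=p^{-1/(2\log t)}$. Let $v_p$ and $\rho_{p,t}$ be the probability densities on the unit circle proportional to $e^{2\Re(a_pz)}$ and $|E_p(r_pz)|^2$ respectively. Then
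\[
m_{y_n,t}=\ell_{n,t}\,\nu_n,\qquad\text{where}\quad\ell_{n,t}(s):=\prod_{p\le y_n}\frac{\rho_{p,t}}{v_p}\big(\alpha(p)p^{-is}\big).
\]
We write $\ell_n:=\ell_{n,\infty}$. Let $\QQ$ be the law under which the $\alpha(p)$ are independent with densities $v_p$. It has density $W_n(0)$ on $\Fa_n$. Under $\QQ$ all fields are evaluated at $s=0$, and $\Ea_n^K$, $\Sigma_n$, $\chi_n$ refer to the walk $R_k(0)$. If $X(s)\ge0$ is a function of $(\alpha(p)p^{-is})_{p\le y_n}$, stationarity gives
\begin{equation}\label{eq:spine}
\EE\Big[\one_{\Omega_K}\int_IX\,d\nu_n\Big]\le|I|\,\EE_\QQ[X;\Ea_n^K].
\end{equation}

\begin{lem}\label{lem:tilt}
Under $\QQ$ the walk $R_k(0)$ is admissible, and $(\ell_n)$ is a martingale bounded in $L^2$. If \eqref{eq:upper} holds, then uniformly for $l\le n$ and $\log t\ge n^{10}e^n$,
\begin{equation}\label{eq:ell}
\EE_\QQ[\ell_{l,t}^2;\Ea_n^K]\ll K\kappa_n,\qquad\EE_\QQ\big[(\ell_{n,t}/\ell_{l,t}-1)^2;\Ea_n^K\big]\le\delta'_K(l)\kappa_n,
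\end{equation}
where $\delta'_K(l)\to0$ as $l\to\infty$.
\end{lem}
\begin{proof}
Let $\log t\ge n^{10}e^n$, so that $1-r_p\le k^{-10}$ for $p\in\Pa_k$ and $k\le n$. Put $e_p:=|a_p|+b_p$, and note that $\sum_{p\in\Pa_k}e_p^2\ll1$. Uniformly on the circle,
\begin{equation}\label{eq:expand}
v_p(z)=1+2\Re(a_pz)+O(e_p^2),\qquad\rho_{p,t}(z)=1+2\Re(E_p(r_pz)-1)+O(e_p^2).
\end{equation}
Consider any product law with marginal densities proportional to $v_p(\rho_{p,t}/v_p)^{\lambda_p}$, where $\lambda_p\in\{0,1,2\}$ and $\lambda_p=0$ for $p>y_n$. Harmonics of order at least $2$ do not affect the mean of $\alpha(p)$. So by \eqref{eq:expand}, for $p\in\Pa_k$ the variable $2\Re(a_p\alpha(p))$ has
\[
\text{mean }\ 2|a_p|^2+O(|a_p|^2k^{-10}+|a_p|e_p^2)\quad\text{and variance }\ 2|a_p|^2+O(|a_p|e_p^2).
\]
Hence $R_k-R_{k-1}$ has mean $\psi_k-\psi_{k-1}+O(k^{-10})$ and variance $2(L_k-L_{k-1})+O(e^{-k/2})$.

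A sum of independent centred variables $\xi_p$ is within $L^1$-Wasserstein distance $\sum\EE|\xi_p|^3/\sum\EE\xi_p^2$ of the centred Gaussian with the same variance \cite{Gol}. Here that bound is $O(e^{-k/2})$. Correcting the mean and variance costs $O(k^{-10}+e^{-k/4})$. So the walk is admissible under all these laws, with a single constant $C$.

Next, by \eqref{eq:expand},
\[
\int\frac{\rho_{p,t}^2}{v_p}=1+\int\frac{(\rho_{p,t}-v_p)^2}{v_p}=1+O\big(b_p^2+|a_p|^4+|a_p|^2(1-r_p)^2\big).
\]
Thus $\EE_\QQ\ell_{l,t}^2\ll1$, and $c:=\EE_\QQ(\ell_{n,t}/\ell_{l,t})^2\to1$ uniformly as $l\to\infty$. The first bound in \eqref{eq:ell} now follows from Lemma \ref{lem:walk}(a) for the law tilted by $\ell_{l,t}^2$. The left side of the second bound equals $c\,\QQ_2(\Ea_n^K)-2\QQ_1(\Ea_n^K)+\QQ(\Ea_n^K)$, where $\QQ_i$ is $\QQ$ tilted by $(\ell_{n,t}/\ell_{l,t})^i$. These three laws agree on $\Fa_l$, so Lemma \ref{lem:walk}(a) and (d) finish the proof.
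\end{proof}

\subsection{Convergence of the reduced measure}\label{sec:nu}
We assume \eqref{eq:upper} in this subsection and the next.

\begin{prop}\label{prop:nu}
The measures $\nu_n/\kappa_n$ converge vaguely, in probability, to a random Radon measure $\nu_*$ which is almost surely non-atomic and of full support.
\end{prop}
\begin{proof}
Let $\nu_n^U(ds):=\chi_n(s)\nu_n(ds)$, where $\chi_n(s)$ is formed from the walk $R_k(s)$. By \eqref{eq:spine} and Lemmas \ref{lem:basic} and \ref{lem:walk}(b),
\begin{equation}\label{eq:cut}
\lim_{U\to\infty}\sup_n\PP\big(\nu_n(I)-\nu_n^U(I)>\eps\kappa_n\big)=0\qquad\text{for every }\eps>0.
\end{equation}

Fix $U$ and a bounded measurable $h\colon I\to\RR$, and let $F:=\nu_n^U(h)$. View $W_n\chi_n$ as a function of $\Ga_1,\dots,\Ga_n$. Its $k$th partial derivative is
\[
W_n\Big(\chi(\Sigma_n/U)+\chi'(\Sigma_n/U)\,U^{-1}\sum_{j=k}^nj^4e^{-R_j}\Big)\ll W_n\one_{\Sigma_n\le2U}.
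\]
At $s=0$, the conditional expectation of the right side given $\Fa_k$ is $W_kq_k$, where $q_k:=\QQ(\Sigma_n\le2U\mid\Fa_k)$. Apply Lemma \ref{lem:poincare} to $\EE[F\mid\Fa_k]$, conditionally on $\Fa_{k-1}$. This gives
\[
\EE\big|\EE[F\mid\Fa_k]-\EE[F\mid\Fa_{k-1}]\big|^2\ll\|h\|_2^2\,e^{-k}\EE[W_k^2q_k^2]=\|h\|_2^2\,\EE_\QQ[e^{-R_k}q_k^2].
\]
Where $q_k\ne0$ we have $e^{-R_k}\le2Uk^{-4}$. Also $\EE_\QQ q_k^2\ll_Uk^2\kappa_n^2$ by Lemma \ref{lem:walk}(a). Summing over $l<k\le n$, we obtain
\begin{equation}\label{eq:var}
\EE\big|\nu_n^U(h)-\EE[\nu_n^U(h)\mid\Fa_l]\big|^2\ll_U\kappa_n^2\|h\|_2^2/l.
\end{equation}
For fixed $l$, the sequence $\kappa_n^{-1}\EE[\nu_n^U(h)\mid\Fa_l]$ converges in $L^1$, by Lemma \ref{lem:walk}(c) and stationarity. So $\nu_n^U(h)/\kappa_n$ converges in $L^1$. By \eqref{eq:cut}, $\nu_n(h)/\kappa_n$ converges in probability. Since $I$ and $h$ are arbitrary, this defines $\nu_*$.

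Partition $I$ into intervals $J$ of length $\delta$. The density $W_l$ is bounded by a constant depending on $l$. So \eqref{eq:var} and Lemma \ref{lem:walk}(a) give
\[
\kappa_n^{-2}\sum_J\EE\nu_n^U(J)^2\ll_U1/l+O_l(\delta).
\]
Together with \eqref{eq:cut}, this shows that $\max_J\nu_n(J)/\kappa_n\to0$ in probability as $n\to\infty$ and then $\delta\to0$. Hence $\nu_*$ has no atoms.

For large $U$ we have $\EE\nu_n^U(I)\ge|I|\kappa_n/4$ by Lemma \ref{lem:walk}(a) and (b). Convergence in $L^1$ then gives $\PP(\nu_*(I)>0)>0$. Each $v_p$ is bounded above and away from $0$, so $\{\nu_*(I)>0\}$ is a tail event up to null sets. It therefore has probability $1$.
\end{proof}

\subsection{The Euler product: proof of Theorem \ref{thm:main}}\label{sec:euler}
Set
\begin{equation}\label{eq:scales}
x:=\min(y,t),\qquad N:=\lfloor\log\log x\rfloor,\qquad n:=N-\lceil10\log N\rceil,
\end{equation}
and let $x\to\infty$. Then $\log t\ge n^{10}e^n$, and $\kappa_n\sim\kappa(x)$ by Lemma \ref{lem:gauss}(iv).

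\begin{lem}\label{lem:small}
There is a random Radon measure $m_*$, almost surely non-atomic and of full support, such that $m_{y_n,t}(h)/\kappa_n\to m_*(h)$ in probability for $h\in C(I)$. Moreover,
\begin{equation}\label{eq:frac}
\EE[m_{y,t}(I)^q]\le\EE[m_{y_n,t}(I)^q]\ll\kappa_n^q\qquad(0<q<1).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:spine}, \eqref{eq:ell} and Cauchy--Schwarz, $\kappa_n^{-1}\int_I|\ell_{n,t}-\ell_{l,t}|\,d\nu_n\to0$ in probability as $l\to\infty$, uniformly for $n\ge l$ and $\log t\ge n^{10}e^n$. For fixed $l$, the continuous functions $\ell_{l,t}$ tend uniformly to $\ell_l$ as $t\to\infty$. By Proposition \ref{prop:nu}, $\kappa_n^{-1}\ell_{l,t}\nu_n\to\ell_l\nu_*$ weakly on $I$, in probability. It also follows that $\int_I|\ell_l-\ell_{l'}|\,d\nu_*\to0$ in probability as $l,l'\to\infty$. So $\ell_l\nu_*$ converges in probability, in total variation on each $I$, to a measure $m_*$, and this measure is the limit of $m_{y_n,t}/\kappa_n$. It is absolutely continuous with respect to $\nu_*$, hence non-atomic.

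For $\delta>0$, Lemma \ref{lem:walk}(a) and \eqref{eq:ell} give
\[
\kappa_n^{-1}\QQ(\ell_n<\delta,\Ea_n^K)\ll\delta_K'(l)+(K+l)\,\QQ(\ell_l<2\delta)^{1/2}.
\]
Each $E_p$ is a non-zero element of the disc algebra, so it is non-zero almost everywhere on the circle. Thus $\ell_l>0$ almost surely. By \eqref{eq:spine}, $\kappa_n^{-1}\nu_n(I\cap\{\ell_n<\delta\})\to0$ in probability as $n\to\infty$ and then $\delta\to0$. Since $m_{y_n,\infty}(I)\ge\delta\,\nu_n(I\cap\{\ell_n\ge\delta\})$ and $\nu_*(I)>0$, we get $m_*(I)>0$ almost surely.

The first inequality in \eqref{eq:frac} is Jensen's. By Lemma \ref{lem:basic}, \eqref{eq:spine} and \eqref{eq:ell} we have $\PP(m_{y_n,t}(I)>\lambda\kappa_n)\ll e^{-K}+K/\lambda$. The choice $K=\log\lambda$ gives the second inequality.
\end{proof}

It remains to include the primes above $y_n$. We do this for general quadratic forms, which will be needed in Part II. Let $\Phi_{y,t}(s):=A_y(\sigma_t+is)/(\EE|A_y(\sigma_t)|^2)^{1/2}$.

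\begin{prop}\label{prop:form}
Let $\Ta$ be a deterministic self-adjoint operator on $L^2(I)$ of norm $O(1)$, possibly depending on $y$ and $t$. Let $Q:=\langle\Ta\Phi_{y,t},\Phi_{y,t}\rangle$. Then
\[
\EE\big[\,|Q-\EE[Q\mid\Fa_n]|\ \big|\ \Fa_n\big]=o_P(\kappa_n).
\]
\end{prop}
\begin{proof}
Write $\Phi_{y,t}=\Phi Y$ with $\Phi:=\Phi_{y_n,t}$, so that $|\Phi|^2=\ell_{n,t}W_n$ and $Y$ is independent of $\Fa_n$. Let $\phi$ be the restriction of $\Phi$ to the set of $s\in I$ where $R_n\ge n^{1/5}$ and $\ell_{n,t}\le n$. By \eqref{eq:spine}, \eqref{eq:ell}, Lemma \ref{lem:walk}(b) and Cauchy--Schwarz, we have in $L^2(I)$
\[
\|\Phi\|_2^2=O_P(\kappa_n),\qquad\|\Phi-\phi\|_2^2=o_P(\kappa_n),\qquad\text{while}\quad\|\phi\|_\infty^2\le ne^{n-n^{1/5}}.
\]
Define
\[
\widetilde Y(s):=c\exp\Big(\sum_{y_n<p\le y}a_pr_p\alpha(p)p^{-is}\Big)=c\sum_m\gamma(m)\alpha(m)m^{-is},
\]
where $c\in(0,1]$ makes $\EE|\widetilde Y(s)|^2=1$. Then $\EE[\overline{Y(s)}\widetilde Y(s)]=\prod_{y_n<p\le y}(1+O(b_p^2+|a_p|^4))\to1$, so $\EE|Y(s)-\widetilde Y(s)|^2\to0$. We may therefore replace $Q$ by $\widetilde Q:=\langle\Ta(\phi\widetilde Y),\phi\widetilde Y\rangle$.

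The function $\gamma$ is multiplicative with $\gamma(p^j)=(a_pr_p)^j/j!$ for $y_n<p\le y$, so $|\gamma(ad)|\le|\gamma(a)\gamma(d)|$. Since $\sum_{y_n<p\le y}|a_pr_p|^2\ll\log N$, we have $\Gamma:=\sum_m|\gamma(m)|^2\le N^{O(1)}$. Removing one prime factor from $m$ and using \eqref{eq:window}, we get
\begin{equation}\label{eq:window2}
\sum_{m>1,\ \xi\le\log m\le\xi+1}|\gamma(m)|^2\ll\Gamma e^{-n}.
\end{equation}
Put $\phi_m(s):=\phi(s)m^{-is}$. The variables $\alpha(a)\overline{\alpha(b)}$ with $(a,b)=1$ are orthonormal. Hence
\begin{align*}
\operatorname{Var}(\widetilde Q\mid\Fa_n)&\le\sum_{(a,b)=1,\ ab>1}\Big|\sum_d\gamma(ad)\overline{\gamma(bd)}\langle\Ta\phi_{ad},\phi_{bd}\rangle\Big|^2\\
&\le2\Gamma\sum_{b,d}|\gamma(b)\gamma(d)|^2\sum_{a>1}|\gamma(a)|^2|\langle\Ta\phi_{ad},\phi_{bd}\rangle|^2,
\end{align*}
by Cauchy--Schwarz and the symmetry between $a$ and $b$. The inner product is the Fourier transform at $\log a$ of $\phi_d\overline{\Ta\phi_{bd}}$, a function of $L^2$-norm $\ll\|\phi\|_\infty\|\phi\|_2$. By \eqref{eq:sieve} and \eqref{eq:window2},
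\[
\operatorname{Var}(\widetilde Q\mid\Fa_n)\ll\Gamma^4e^{-n}\|\phi\|_\infty^2\|\phi\|_2^2\le N^{O(1)}e^{-n^{1/5}}\|\Phi\|_2^2.
\]
This is $o_P(\kappa_n^2)$, because $\kappa_n\gg n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $h$ real. Proposition \ref{prop:form}, with $\Ta$ the multiplication by $h$, gives $m_{y,t}(h)-m_{y_n,t}(h)=o_P(\kappa_n)$. Lemma \ref{lem:small} now gives convergence in probability, and \eqref{eq:frac} upgrades it to $L^q$ for all $q<1$.
\end{proof}

\subsection{The \texorpdfstring{$L^1$}{L1}-regime}\label{sec:L1}
We prove Theorem \ref{thm:Lr} for $r=1$, together with part (i). We use the form of Kolmogorov's test given in Lemma \ref{lem:test}.

Suppose $\Sf_1<\infty$. By that lemma, \eqref{eq:upper} holds and $\kappa_\infty>0$. So $m_{y,t}(h)\to m_\infty(h)$ in probability by Theorem \ref{thm:main}. The tail event $\{\Sigma_\infty<\infty\}$ has positive $\QQ$-probability by Lemma \ref{lem:walk}(a) and (b), so it has $\QQ$-probability $1$. Now $\EE|\nu_n(I)-\nu_n^U(I)|\le|I|\QQ(\Sigma_\infty>U)$, and $\nu_n^U(I)$ converges in $L^1$. Hence $(\nu_n(I))_n$ is uniformly integrable. So is $(m_{y_n,\infty}(I))_n$, because each $\ell_l$ is bounded and $\sup_{n\ge l}\EE_\QQ|\ell_n-\ell_l|\to0$. Therefore $\EE m_\infty(h)=\int_Ih=\EE m_{y,t}(h)$. Scheff\'e's lemma gives convergence in $L^1$ for $h\ge0$, and hence for all $h$.

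Suppose $\Sf_1=\infty$. Then $\liminf Z_k/k^{1/3}\le-1$ almost surely, so $\kappa_\infty=0$. The coupling in Lemma \ref{lem:tilt} does not use \eqref{eq:upper}, and under it $\sup_k|R_k-Z_k|<\infty$ almost surely. So $\QQ(\Ea_n^K)\to0$ for each $K$, and hence $\EE_\QQ[\ell_n;\Ea_n^K]\to0$. By \eqref{eq:spine} and Lemma \ref{lem:basic}, $m_{y_n,\infty}(I)\to0$ in probability. For each fixed $l$, Jensen's inequality gives
\[
\limsup_{\min(y,t)\to\infty}\EE[m_{y,t}(I)^{1/2}]\le\lim_{t\to\infty}\EE[m_{y_l,t}(I)^{1/2}]=\EE[m_{y_l,\infty}(I)^{1/2}].
\]
The right side tends to $0$ as $l\to\infty$. Thus $m_{y,t}(I)\to0$ in probability. Its mean is $|I|$, so it does not converge in $L^1$.\qed

\subsection{Higher moments}\label{sec:Lr}
By stationarity it suffices to estimate moments for $I=[0,1]$. For deterministic $\phi$ we have
\begin{equation}\label{eq:interp}
\EE\Big|\int_I\phi\,(Y_k-1)\,ds\Big|^r\ll e^{-k(r-1)}\|\phi\|_r^r\qquad(1\le r\le2).
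\end{equation}
This is trivial for $r=1$ and follows from Lemma \ref{lem:poincare} for $r=2$. The Riesz--Thorin theorem gives the other cases.

\begin{lem}\label{lem:induct}
Let $r>1$, and let $\Lambda_k\ge L_k$ satisfy $\Lambda_{k+1}-\Lambda_k\ge3/(4r)$. For a finitely supported sequence $c_k\ge0$ put $C_k:=\sum_{j\ge k}c_j$. Then
\[
\EE\Big(\sum_{k\ge0}c_k\nu_k(I)\Big)^r\ll\sum_{k\ge0}C_k^re^{(r-1)(r\Lambda_k-k)}.
\]
\end{lem}
\begin{proof}
We prove this for all coefficients $(a_p)$ obeying \eqref{eq:window}, by induction on the least $j$ with $r\le2^j$. The sum on the left is $C_0+\sum_{k\ge1}C_k\Delta_k$, where the $\Delta_k:=\int_IW_{k-1}(Y_k-1)$ are martingale differences. For $r\le2$, \eqref{eq:interp} and Lemma \ref{lem:basic} give $\EE|\Delta_k|^r\ll e^{(r-1)(rL_k-k)}$. The claim then follows from Burkholder's inequality.

Let $r>2$. Lemma \ref{lem:poincare} gives $\EE[\Delta_k^2\mid\Fa_{k-1}]\ll e^{-k}\int_IW_{k-1}^2$ and $\EE|\Delta_k|^r\ll\EE(e^{-k}\int_IW_k^2)^{r/2}$. Since $C_k$ is non-increasing, the Burkholder--Rosenthal inequality yields
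\[
\EE\Big(\sum_kc_k\nu_k(I)\Big)^r\ll\EE\Big(\sum_{k\ge0}C_k^2e^{-k}\int_IW_k^2\Big)^{r/2}\ll\EE\Big(\sum_{k\ge0}c_k'\nu_k'(I)\Big)^{r/2}.
\]
Here $c_k':=C_k^2e^{2\Lambda_k-k}$, and $\nu'_k$ is built from the coefficients $2a_p$. Apply the induction hypothesis with $r/2$ and $4\Lambda_k$. It bounds the last expression by
\[
\sum_k\omega_k\Big(\sum_{j\ge k}c_j'\Big)^{r/2},\qquad\omega_k:=e^{(r/2-1)(2r\Lambda_k-k)}.
\]
We have $\omega_{k+1}/\omega_k\ge e^{(r-2)/4}>1$. By Young's convolution inequality, the sum is $\ll\sum_k\omega_k(c_k')^{r/2}$, which equals the required bound.
\end{proof}

\begin{prop}\label{prop:moments}
Let $r>1$ and $X_k:=rL_k-k$. Then $\EE\nu_n(I)^r\asymp\sum_{k=0}^ne^{(r-1)X_k}$.
\end{prop}
\begin{proof}
For the upper bound, apply Lemma \ref{lem:induct} with $c_k=\one_{k=n}$ and $r\Lambda_k-k=\max_{j\le k}(X_j-(k-j)/4)$.

For the lower bound fix $1<q<\min(r,2)$, and $\eta>0$ with $q(1+\eta)<r$. Call $k\le n$ \emph{good} if $X_j\le X_k+\eta(j-k)$ for $k\le j\le n$. For any $k\le n$, a maximiser $k^*$ of $X_j-\eta j$ on $[k,n]$ is good and satisfies $X_k\le X_{k^*}-\eta(k^*-k)$. So it suffices to bound the sum over good $k$. Since $\EE\nu_n(I)^r\ge1$, we may also assume that $k$ is large.

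If $k$ is good, then $q(L_j-L_k)-(j-k)\le-c(j-k)$ for $k\le j\le n$, with $c>0$. For an interval $J\subset I$, \eqref{eq:interp} and Burkholder's inequality then give
\[
\EE\Big|\int_J(W_n/W_k-1)\Big|^q\ll|J|e^{-k(q-1)}.
\]
Thus there is a constant $A$ such that $\PP(\int_JW_n/W_k<|J|/2)\le1/4$ whenever $|J|\ge Ae^{-k}$. Define $i=i(k)\ge1$ by $Ae^{-k}\le2^{-i}<2Ae^{-k}$. The map $k\mapsto i(k)$ is injective. Let $J_1=[0,2^{-i}]$ and $J_2=[2^{-i},2^{1-i}]$. By Lemma \ref{lem:basic}, under the law tilted by $W_k(0)^r$ we have $W_k\gg W_k(0)$ on $J_1\cup J_2$ with probability at least $1/2$. Since $W_n/W_k$ is independent of $W_k$,
\[
\EE\min(\nu_n(J_1),\nu_n(J_2))^r\gg e^{-kr}e^{r(r-1)L_k}.
\]
Put $F_j:=2^j\EE\nu_n([0,2^{-j}])^r$. For $a,b\ge0$ we have $(a+b)^r-a^r-b^r\ge(2^r-2)\min(a,b)^r$. By stationarity, $(F_j)$ is non-increasing, and $F_{i(k)-1}-F_{i(k)}\gg e^{(r-1)X_k}$ for large good $k$. The sum of these differences is at most $F_0=\EE\nu_n(I)^r$.
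\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lr} for $r>1$]
We exchange the local densities one prime at a time, as in Lindeberg's method. Let $h\ge0$. Given the values of $\alpha$ at the other primes, the integral of $h$ against a product of local densities is a non-negative multiple of $\int\rho(\alpha(p)\zeta)\lambda(d\zeta)$. Here $\rho$ is the density used at $p$, and $\lambda$ is a probability measure on the circle. Let $J(\rho)$ be the $r$th moment of this last integral. By Jensen's inequality, $J(\rho)\ge1$. By \eqref{eq:expand} and Taylor's theorem, uniformly in $\lambda$ and $t$,
\[
J(\rho_{p,t})=1+r(r-1)r_p^2|a_p|^2\Big|\int\zeta\,\lambda(d\zeta)\Big|^2+O(|a_p|^3+b_p^2).
\]
The same formula with $r_p=1$ holds for $J(v_p)$. The errors are summable, so $\EE m_{y_n,\infty}(I)^r\asymp\EE\nu_n(I)^r$. With Proposition \ref{prop:moments} this proves (ii), and shows that $\Sf_r<\infty$ is necessary.

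Suppose $\Sf_r<\infty$. The martingale $m_{y,\infty}(h)$ is bounded in $L^r$, so it converges in $L^r$. By (i) we must have $\Sf_1<\infty$, and so $m_{y,t}(h)\to m_\infty(h)$ in probability. Since $r_p\le1$, we have $J(\rho_{p,t})\le(1+\eps_{p,t})J(\rho_{p,\infty})$ with
\[
0\le\eps_{p,t}\ll\min\big(|a_p|^3+b_p^2,\ \|\rho_{p,t}-\rho_{p,\infty}\|_\infty\big).
\]
By dominated convergence, $\sum_p\eps_{p,t}\to0$ as $t\to\infty$. Therefore $\limsup\EE m_{y,t}(h)^r\le\EE m_\infty(h)^r$. Together with convergence in probability, this gives convergence in $L^r$.
\end{proof}

\section{Part II: Distribution of random sums}
Let $f$ be as in Theorem \ref{thm:sum}, and put $g:=|f|^2$. Then $g(p)\ll1$ and $b_p\ll1/p$, so $f\in\mathbf C$. Section \ref{sec:stein} proves an integration by parts formula, Section \ref{sec:variance} evaluates the variance appearing in it, and Section \ref{sec:end} concludes.

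Let $d_k$ be the $k$-fold divisor function. For fixed $k$,
\begin{equation}\label{eq:means}
M_k(x):=\sum_{m\le x}g(m)d_k(m)\ll\frac{xe^{kL(x)}}{\log2x},\qquad M(x)\asymp\frac{xe^{L(x)}}{\log x}.
\end{equation}
The upper bounds are standard \cite[Theorem III.3.5]{Ten}. For the lower bound, (a) gives
\[
M(x)\log x\ge\sum_{m\le\sqrt x}g(m)\sum_{p\le x/m,\ p\nmid m}g(p)\log p\gg x\sum_{m\le\sqrt x}\frac{g(m)}m\gg xe^{L(x)}.
\]
The last step is Markov's inequality: over $x^\eps$-smooth $m$ weighted by $g(m)/m$, the mean of $\log m$ is $O(\eps\log x)$. We also use the standard bound
\begin{equation}\label{eq:hyper}
\Big\|\sum_mc_m\alpha(m)\Big\|_{2k}^2\le\sum_m|c_m|^2d_k(m),
\end{equation}
which follows on expanding the $k$th power and applying Cauchy--Schwarz. Finally, define
\[
\fs_y(u):=e^{-u/2}\sum_{m\le e^u,\ p\mid m\Rightarrow p\le y}\alpha(m)f(m),\qquad V_y:=\frac1{2\pi}\int_\RR\frac{m_{y,\infty}(ds)}{|\frac12+is|^2}.
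\]
The Fourier transform of $\fs_y$ is $A_y(\frac12+is)/(\frac12+is)$. Hence
\begin{equation}\label{eq:planch}
\int_\RR|\fs_y|^2=V_y\,\EE|A_y(\tfrac12)|^2,\qquad\text{and}\quad\EE|A_y(\tfrac12)|^2\asymp e^{L(y)}.
\end{equation}

\subsection{Integration by parts}\label{sec:stein}
Let $\exp((\log x)^\eps)\le w\le\sqrt x$ for some fixed $\eps>0$. Let $X_p$ be the contribution to $S_x$ of the integers $m$ with $p\,\|\,m$, and put
\[
S':=\sum_{w<p\le x}\frac{\log p}{\log x}X_p,\qquad T:=\sum_{w<p\le x}\frac{\log p}{\log x}|X_p|^2.
\]
We write $\partial$ and $\bar\partial$ for the Wirtinger derivatives, and $\EE_w$ for expectation given $(\alpha(p))_{p\le w}$.

\begin{lem}\label{lem:stein}
Fix an integer $k\ge1$.
\begin{itemize}
\item[(i)] $\|S_x-S'\|_{2k}^2\ll e^{(k-1)L(x)}\log w/\log x$, and $\EE T=1+O(\log w/\log x)$.
\item[(ii)] If $\Psi\colon\CC\to\CC$ is $C^2$, with first and second derivatives bounded by $A(1+|z|)^k$, then
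\[
\EE\big|\EE_w[\overline{S'}\,\Psi(S_x)-T\,\partial\Psi(S_x)]\big|\ll Aw^{-1/3}.
\]
\item[(iii)] There is a deterministic function $0\le\omega\ll1$, supported in $[0,\log x]$, such that
\[
T':=\frac{x}{M(x)\log x}\int_\RR|\fs_x(u)|^2\omega(\log x-u)\,du
\]
satisfies $\|T-T'\|_k\ll w^{-1/5}$. Moreover $T'\ll V_x$.
\end{itemize}
\end{lem}
\begin{proof}
(i) In $S_x-S'$ the integer $m$ carries the extra weight $\lambda_m\in[0,1]$ given by
\[
\lambda_m\log x=\log\frac xm+\sum_{p^j\|m,\ p\le w\text{ or }j\ge2}\log p^j.
\]
By \eqref{eq:means} and (b),
\[
\log x\sum_{m\le x}g(m)d_k(m)\lambda_m\le\int_1^x\frac{M_k(u)}u\,du+\sum_{\substack{p^j\le x\\p\le w\text{ or }j\ge2}}g(p^j)d_k(p^j)\log(p^j)M_k\Big(\frac x{p^j}\Big)\ll\frac{xe^{kL(x)}}{\log x}\log w.
\]
For $j\ge2$ we used $\log(2x/p^j)\log(p^j)\gg\log x$. The first claim follows from \eqref{eq:hyper} and $\lambda_m^2\le\lambda_m$. The second follows from $\EE T=M(x)^{-1}\sum_{m\le x}g(m)(1-\lambda_m)$.

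(ii) Write $S_x=U_p+X_p+X_p'$, according as $p\nmid m$, $p\,\|\,m$ or $p^2\mid m$. By \eqref{eq:means} and \eqref{eq:hyper}, each fixed $L^q$-norm of $U_p$, $\sqrt pX_p$ and $pX'_p$ is at most $(\log x)^{O(1)}$. By Taylor's theorem and H\"older's inequality,
\[
\overline{X_p}\Psi(S_x)-|X_p|^2\partial\Psi(S_x)=\overline{X_p}\Psi(U_p)+\overline{X_p}^{\,2}\,\bar\partial\Psi(U_p)
\]
up to an error of $L^1$-norm at most $Ap^{-3/2}(\log x)^{O(1)}$. The right side has mean zero with respect to $\alpha(p)$. Multiply by $\log p/\log x$ and sum over $w<p\le x$.

(iii) Let $\delta:=w^{-1/2}$. For $0\le v\le\delta$ put
\[
X_{p,v}:=f(p)\alpha(p)\Big(\frac{x}{pM(x)}\Big)^{1/2}\fs_x\Big(\log\frac xp+v\Big).
\]
This differs from $X_p$ through the terms of $\fs_x$ with $p\mid m$, the factor $e^{-v/2}$, and the terms with $x/p<m\le e^vx/p$. A given $m$ is of the last kind for $O(1+\delta x/m)$ primes. So \eqref{eq:hyper} gives
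\[
\sum_{w<p\le x}\|X_p-X_{p,v}\|_{2k}^2\ll\frac{(\log x)^{O(1)}}w+\frac1{M(x)}\sum_{m\le2x/w}g(m)d_k(m)\Big(1+\frac{\delta x}m\Big)\ll\delta(\log x)^{O(1)}.
\]
Replacing $|X_p|^2$ in $T$ by $\delta^{-1}\int_0^\delta|X_{p,v}|^2dv$ therefore costs $\delta^{1/2}(\log x)^{O(1)}$ in $L^k$. The result is $T'$ with
\[
\omega(\xi):=\frac1\delta\sum_{w<p\le x,\ \xi\le\log p\le\xi+\delta}\frac{g(p)\log p}p.
\]
This is $O(1)$ by the Brun--Titchmarsh inequality. Finally, $T'\ll V_x$ by \eqref{eq:means} and \eqref{eq:planch}.
\end{proof}

\subsection{The variance}\label{sec:variance}
Take $y=x$ and $t=\infty$ in \eqref{eq:scales}, and let $w:=y_n$, so that $\log w\asymp N^{-10}\log x$. For $H\ge1$ let $V_{y,H}$ be the part of $V_y$ coming from $|s|>H$. By \eqref{eq:frac}, stationarity and subadditivity, for $1/2<q<1$,
\begin{equation}\label{eq:tails}
\EE V_{w,H}\ll H^{-1},\qquad\EE(V_{w,H}/\kappa_n)^q\ll H^{1-2q},\qquad\EE(V_w/\kappa_n)^q\ll1.
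\end{equation}
With Theorem \ref{thm:main}, this shows that $0<V_*<\infty$ almost surely and that $V_w/\kappa_n\to V_*$ in probability.

\begin{prop}\label{prop:variance}
We have $\EE_w|T-V_w|=o_P(\kappa_n)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:stein}(iii) we may replace $T$ by $T'$.

\emph{Step 1: concentration.} By Plancherel's theorem, $T'$ is a Hermitian form of norm $O(1)$ in the function $\Phi_{x,\infty}(s)/(\frac12+is)\in L^2(\RR)$. Restricting this function to $[-H,H]$ changes $T'$ by $O(\sqrt{V_xV_{x,H}})$, and $\EE_w\sqrt{V_xV_{x,H}}\le\sqrt{V_wV_{w,H}}$. Apply Proposition \ref{prop:form} on $[-H,H]$, and then let $H\to\infty$ using \eqref{eq:tails}. We obtain $\EE_w|T'-\EE_wT'|=o_P(\kappa_n)$.

\emph{Step 2: the conditional mean.} Let $\fs:=\fs_w/(\EE|A_w(\frac12)|^2)^{1/2}$, so that $\int|\fs|^2=V_w$. Let $\mu$ be the probability measure with mass proportional to $g(m)/m$ at $\log m$, for each $m\ge1$ composed of primes in $(w,x]$. By orthogonality,
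\[
\EE_wT'=c_x\int_\RR|\fs(u)|^2(\omega*\mu)(\log x-u)\,du
\]
with a deterministic $c_x\asymp1$. Choose a real even Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-2H,2H]$, $\hat\varphi=0$ off $[-4H,4H]$, and $\|\varphi\|_1\ll1$ uniformly in $H$. The part of $\fs$ with frequencies in $[-H,H]$ has a squared modulus which is unchanged by convolution with $\varphi$. So, with $\Omega:=\omega*\mu*\varphi$,
\begin{equation}\label{eq:smooth}
\EE_wT'=c_x\int_0^\infty|\fs(u)|^2\Omega(\log x-u)\,du+O\big(\sqrt{V_wV_{w,H}}\big),
\end{equation}
where the implied constant is independent of $H$. In Step 3 we show that, for fixed $H$,
\begin{equation}\label{eq:lip}
\Omega(\log x-u)=\Omega(\log x)+o(1)\qquad\text{uniformly for }0\le u\le N^{-3}\log x.
\end{equation}
Since $\Omega\ll1$ and $\EE\int u|\fs(u)|^2du\ll\log w$, larger $u$ contribute $O(N^{-7})$ to \eqref{eq:smooth} in $L^1$. Up to this error,
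\[
\EE_wT'=(c_x\Omega(\log x)+o(1))V_w+O\big(\sqrt{V_wV_{w,H}}\big),
\]
with a deterministic bound for the $o(1)$. Taking expectations and using $\EE T'\to1$, we find $c_x\Omega(\log x)=1+o(1)+O(H^{-1/2})$. Letting $H\to\infty$ and using \eqref{eq:tails}, we conclude that $\EE_wT'-V_w=o_P(\kappa_n)$.

\emph{Step 3: proof of \eqref{eq:lip}.} By (a) and partial summation, there is $c_0>0$ such that
\begin{equation}\label{eq:lower}
\sum_{P<p\le P'}\frac{g(p)}p\ge c_0\log\frac{\log P'}{\log P}-O(1)\qquad(2\le P\le P').
\end{equation}
Fix a small $\eps>0$. Write $\mu=\mu_1*\mu_2$, where $\mu_1$ and $\mu_2$ are defined like $\mu$ from the primes in $(w,x^\eps]$ and $(x^\eps,x]$ respectively. By \eqref{eq:lower} the atom of $\mu_2$ at $0$ has mass $O(\eps^{c_0})$, so it contributes $O(\eps^{c_0})$ to $\Omega$. Expanding the Euler product shows that the remaining part $\mu_2'$ satisfies
\[
|\hat\mu_2'(s)|\ll_\eps\Big|\sum_{x^\eps<p\le x}\frac{g(p)}{p^{1+is}}\Big|+x^{-\eps}.
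\]
The dual form of \eqref{eq:sieve} gives $\int_{-4H}^{4H}|\hat\mu_2'|^2\ll_{\eps,H}1/\log x$, while $\|\hat\omega\|_2^2\ll\log x$. By Fourier inversion and Cauchy--Schwarz,
\[
|\Omega(\log x-u)-\Omega(\log x)|\le O(\eps^{c_0})+O_{\eps,H}\Big(\sup_{|s|\le4H}|\hat\mu_1(s)|\,|e^{isu}-1|\Big).
\]
For $|s|\le N^2/\log x$ we have $|e^{isu}-1|\le1/N$. For $N^2/\log x<|s|\le4H$ we use
\begin{equation}\label{eq:halasz}
|\hat\mu_1(s)|\ll\exp\Big(-\sum_{x^{1/N}<p\le x^\eps}\frac{g(p)(1-\cos(s\log p))}p\Big).
\end{equation}
Choose $\vartheta_0\in(0,1)$ and a trigonometric polynomial $\Theta\ge0$ which is at least $1$ on $[-\vartheta_0,\vartheta_0]$ and has mean at most $c_0/(2\sup_pg(p))$. Then $1-\cos\vartheta\ge(1-\cos\vartheta_0)(1-\Theta(\vartheta))$ for all $\vartheta$. For such $s$, the prime number theorem gives $\sum_{x^{1/N}<p\le x^\eps}p^{-1-ijs}=O_{j,H}(1)$ for each integer $j\ne0$. By \eqref{eq:lower}, the sum in \eqref{eq:halasz} is therefore at least $\frac12c_0(1-\cos\vartheta_0)\log(\eps N)-O_H(1)$, which tends to infinity. Letting $x\to\infty$ and then $\eps\to0$ proves \eqref{eq:lip}.
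\end{proof}

\subsection{Proofs of Theorem \ref{thm:sum} and Corollary \ref{cor:mom}}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:sum}]
Keep $w=y_n$. Fix $\zeta\in\CC$, and for $0\le u\le1$ put
\[
\Psi_u(z):=\exp\big(iu\Re(\bar\zeta z)/\sqrt{\kappa_n}\big),\qquad F(u):=\EE_w\Psi_u(S_x).
\]
Then $F'(u)=i\kappa_n^{-1/2}\EE_w[\Re(\bar\zeta S_x)\Psi_u(S_x)]$. We have $\kappa_n\gg N^{-1/2}$, and $\|S_x-S'\|_2\ll N^{-5}$ by Lemma \ref{lem:stein}(i). So we may replace $\Re(\bar\zeta S_x)$ by $\Re(\bar\zeta S')$. Apply Lemma \ref{lem:stein}(ii) to $\Psi_u$ and $\overline{\Psi_u}$, and then Proposition \ref{prop:variance}. We get
\[
F'(u)=-\frac{u|\zeta|^2V_w}{2\kappa_n}F(u)+e(u),\qquad\int_0^1|e(u)|\,du=o_P(1).
\]
Solving this equation with $F(0)=1$ gives $|F(1)-e^{-|\zeta|^2V_w/(4\kappa_n)}|\le\int_0^1|e(u)|\,du$. Hence $F(1)\to e^{-|\zeta|^2V_*/4}$ in probability, and so in $L^1$. The limit is the conditional characteristic function of $\sqrt{V_*}G$ given $\alpha$. The $\sigma$-algebras $\Fa_n$ increase to $\sigma(\alpha)$ and $\kappa_n\sim\kappa(x)$, so stable convergence follows.
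\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
Lemma \ref{lem:stein} with $\Psi(z)=z$ gives $\EE_w|S_x|^2\ll V_w+e$, where $e\ge0$ and $\EE e\ll N^{-5}$. By Jensen's inequality and \eqref{eq:tails}, $\EE|S_x|^{2q}\ll\kappa_n^q$ for every $q<1$. This gives the uniform integrability needed when $q<1$. If $\Sf_1<\infty$, then $V_\infty:=\kappa_\infty V_*$ has mean $1$, which settles $q=1$.

Let $q>1$ and $\Sf_q<\infty$. By Theorem \ref{thm:Lr} and Minkowski's inequality, the martingale $V_x$ converges to $V_\infty$ in $L^q$. Also $L(x)\le q^{-1}\log\log x+O(1)$. Take $k=\lceil q\rceil$, and now let $\log w=(\log x)^\eps$ with $0<\eps<1-(k-1)/q$. By Lemma \ref{lem:stein}(i) and (iii), $\|S_x-S'\|_{2q}\to0$ and $T^q$ is uniformly integrable. Lowering $w$ from $y_n$ increases $T$ by a variable of mean $o(1)$, so $T\to V_\infty$ in probability by Proposition \ref{prop:variance}. For $\Psi(z):=z(1+|z|^2)^{q-1}$, Lemma \ref{lem:stein}(ii) gives
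\[
\EE\big[|S_x|^2(1+|S_x|^2)^{q-1}\big]=\EE[T\,\partial\Psi(S_x)]+o\big(1+\|S_x\|_{2q}^{2q-1}\big).
\]
We have $|\partial\Psi(z)|\le q(1+|z|^2)^{q-1}$. By H\"older's inequality, $\|S_x\|_{2q}$ is bounded and $T\,\partial\Psi(S_x)$ is uniformly integrable. Put $S:=\sqrt{V_\infty}G$. By stable convergence the right side tends to $\EE[V_\infty\partial\Psi(S)]$, which equals $\EE[\overline S\Psi(S)]$ by Gaussian integration by parts. So the non-negative variables $\overline{S_x}\Psi(S_x)$ converge in law and their means converge to the mean of the limit. They are therefore uniformly integrable. They dominate $|S_x|^{2q}$, so the $2q$th moment converges.

Finally let $q>1$ and $\Sf_q=\infty$. If $\kappa_\infty>0$, then $\EE V_\infty^q=\infty$ by Theorem \ref{thm:Lr}, and Fatou's lemma applies. If $\kappa_\infty=0$, then $S_x\to0$ in probability while $\EE|S_x|^2=1$. In both cases $\EE|S_x|^{2q}\to\infty$.
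\end{proof}

\appendix
\section{Kolmogorov's test for an irregular boundary}
The classical test \cite{Erd} assumes that the boundary divided by $\sqrt k$ is monotone. We need it without this assumption.

\begin{lem}\label{lem:test}
If $\Sf_1<\infty$, then $\psi_k\to\infty$ and $\kappa_\infty>0$. If $\Sf_1=\infty$, then $\liminf_kZ_k/k^{1/3}\le-1$ almost surely.
\end{lem}
\begin{proof}
Suppose $\Sf_1<\infty$. If $D_k\le C\sqrt k$, then the terms with index in $[k/2,k]$ contribute $\gg_C1$ to $\Sf_1$. So $D_k/\sqrt k\to\infty$. For large $k$ we thus have $\psi_k\ge D_k>0$ and $L_k\le k$. Let $T_k$ be the first $\tau$ with $B(2\tau)=-D_k$. Then $Z_k<0$ implies $T_k\le k$. The sequence $T_k$ is non-decreasing, so the first $k\ge k_0$ with $T_k\le k$ either equals $k_0$ or has $T_k\in(k-1,k]$. The first passage density gives
\[
\PP(Z_k<0\text{ for some }k\ge k_0)\ll e^{-D_{k_0}^2/(4k_0)}+\sum_{k>k_0}\frac{D_k}{k^{3/2}}e^{-D_k^2/(4k)}.
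\]
The probability is at most $1/2$ for large $k_0$. By FKG, $\kappa_\infty\ge\kappa_{k_0}/2>0$.

Suppose $\Sf_1=\infty$, and let $A_j:=\{Z_j\le-j^{1/3}\}$. By the zero--one law it suffices to show that infinitely many $A_j$ occur with positive probability. If $\psi_j\le C\sqrt j$ infinitely often, then $\PP(A_j)\gg1$ along those $j$, and we are done. So assume $\psi_j/\sqrt j\to\infty$.

Sort the large $j$ with $\psi_j\le j^{2/3}$ into boxes according to $m=\lfloor\psi_j^2/j\rfloor$ and $i=\lfloor m\log j\rfloor$. Let $\mathcal K$ contain one element of each non-empty box. For $j$ in the box $(m,i)$ we have $A_j=\{\Na_j\ge u_j\}$, where $\Na_j:=-B(2L_j)/\sqrt{2L_j}$ and
\begin{equation}\label{eq:box}
u_j^2=\frac m2+O(1),\qquad\PP(A_j)\asymp m^{-1/2}e^{-m/4},\qquad\log L_j=\frac{i+O(1)}m.
\end{equation}

The terms of $\Sf_1$ with $D_k>k^{2/3}$ are summable. For any other large $k$ we have $D_k=\psi_{k'}$ for some $k'\ge k$ lying in a box $(m,i)$. Then $k\le X:=e^{(i+1)/m}$ and $D_k\ge D:=(me^{i/m})^{1/2}$. Since $X\ge k'\ge m$, we have $D^2/(X+1)\ge m-2$. So the $k$ attached to this box contribute
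\[
\ll\sum_{k\le X}\frac D{k^{3/2}}e^{-D^2/(4k)}\ll\int_0^{X+1}\frac D{\tau^{3/2}}e^{-D^2/(4\tau)}d\tau\ll m^{-1/2}e^{-m/4}
\]
to $\Sf_1$. Hence $\sum_{j\in\mathcal K}\PP(A_j)=\infty$.

Let $j,j'\in\mathcal K$ have levels $m,m'$, and suppose $u:=u_j\le u':=u_{j'}$. The correlation of $\Na_j$ and $\Na_{j'}$ is $\varrho=e^{-d/2}$, where $d:=|\log(L_j/L_{j'})|$. Suppose first that $\varrho u'^2\le1$. The derivative of $\PP(A_j\cap A_{j'})$ with respect to the correlation is the bivariate normal density at $(u,u')$. So
\[
\PP(A_j\cap A_{j'})\le\PP(A_j)\PP(A_{j'})+O\big(\varrho e^{-(u^2+u'^2)/2}\big)\ll\PP(A_j)\PP(A_{j'}).
\]
If instead $\varrho u'^2>1$, then $d\ll\log m'$ and
\[
\PP(A_j\cap A_{j'})\le\PP(\Na_j+\Na_{j'}\ge u+u')\le\PP(A_j)\exp\Big(-\frac{u'^2-u^2}8-\frac{(1-\varrho)u'^2}{16}\Big).
\]
By \eqref{eq:box}, each interval of length $1/m'$ contains $\log L_{j'}$ for only $O(1)$ elements $j'\in\mathcal K$ of level $m'$. So for fixed $j$, the pairs of this second kind at level $m'$ contribute $\ll\PP(A_j)e^{-(m'-m)/16}$. As $m'\ge m-O(1)$, their total is $O(\PP(A_j))$. Over any initial segment of $\mathcal K$ we conclude that
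\[
\sum_{j,j'}\PP(A_j\cap A_{j'})\ll\Big(\sum_j\PP(A_j)\Big)^2+\sum_j\PP(A_j).
\]
The Kochen--Stone form of the second Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} E. A\"id\'ekon and Z. Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42 (2014).
\bibitem{AD} F. Aurzada and S. Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
\bibitem{Ber} N. Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{BM} P. Boutaud and P. Maillard. A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{CS} S. Chatterjee and K. Soundararajan. Random multiplicative functions in short intervals. \emph{Int. Math. Res. Not.} (2012).
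\bibitem{Erd} P. Erd\H{o}s. On the law of the iterated logarithm. \emph{Ann. of Math.} 43 (1942).
\bibitem{Gol} L. Goldstein. Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38 (2010).
\bibitem{GW1} O. Gorodetsky and M. D. Wong. Martingale central limit theorem for random multiplicative functions. arXiv:2405.20311.
\bibitem{GW2} O. Gorodetsky and M. D. Wong. Multiplicative chaos measure for multiplicative functions: the $L^1$-regime. arXiv:2503.10555.
\bibitem{GW3} O. Gorodetsky and M. D. Wong. On the limiting distribution of sums of random multiplicative functions. arXiv:2508.12956.
\bibitem{GS} A. Granville and K. Soundararajan. Decay of mean values of multiplicative functions. \emph{Canad. J. Math.} 55 (2003).
\bibitem{Har} A. J. Harper. Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos. \emph{Forum Math. Pi} 8 (2020).
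\bibitem{HSX} A. J. Harper, K. Soundararajan and M. W. Xu. Distribution of random multiplicative functions in short intervals, with proper normalization. arXiv:2606.29040.
\bibitem{HKK} H. Hu, Y. H. Kim and X. Kriechbaum. Multiplicative chaos from random multiplicative functions. arXiv:2608.13687.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Pre} C. J. Preston. A generalization of the FKG inequalities. \emph{Comm. Math. Phys.} 36 (1974).
\bibitem{SW} E. Saksman and C. Webb. The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line. \emph{Ann. Probab.} 48 (2020).
\bibitem{Ten} G. Tenenbaum. \emph{Introduction to Analytic and Probabilistic Number Theory}, third edition. Amer. Math. Soc., 2015.
\bibitem{Xu} M. W. Xu. Better than square-root cancellation for random multiplicative functions. arXiv:2303.06774.
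\end{thebibliography}

\end{document}
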